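# Wavelength Assignment in Bidirected Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many wavelengths are needed to serve directed connections of load $L$ in a tree network with one fiber in each direction on every edge. Since 1997 the worst case has been known to lie between $5L/4$ and $5L/3$, and $5L/3$ is the limit of deterministic greedy algorithms. We show that neither bound is tight. In every tree, of any degree and depth, $3L/2+o(L)$ wavelengths suffice. For fixed $\varepsilon>0$ and large $L$, an assignment with $(3/2+\varepsilon)L$ wavelengths can be computed in deterministic polynomial time. Conversely, there is a tree with 26 nodes in which $14L/11$ wavelengths can be necessary.

## I. Introduction

In an all-optical network without converters, a connection keeps one wavelength along its whole route. Connections sharing a fiber need different wavelengths. The largest number $L$ of connections on a fiber, called the load, is therefore a lower bound on the number of wavelengths. This paper asks how far the true requirement can exceed this bound when the network is a tree.

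Formally, we are given directed paths in a tree whose edges are pairs of opposite arcs. The paths must be colored so that paths sharing an arc get different colors. The question is to determine the worst-case number $w(L)$ of colors, over all trees and all path families of load $L$.

### A. Related Work

Mihail, Kaklamanis, and Rao [1] introduced the problem and used $15L/8$ colors. This was lowered to $7L/4$ in [2], [3], and in 1997 to $\lceil 5L/3\rceil$; see Erlebach, Jansen, Kaklamanis, Mihail, and Persiano [4]. Kumar and Schwabe [3] gave instances that need $5L/4$ colors. To our knowledge, neither constant has been improved since. See [5] for a survey and [6] for NP-hardness.

These algorithms are greedy. They scan the tree from the root and solve a constrained bipartite edge-coloring problem at each node, without looking further down. No deterministic algorithm of this kind beats $5L/3$ [4], and no randomized one beats $3L/2$ [7]. Whether colorings with asymptotically fewer than $5L/3$ colors always exist has remained open.

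More is known for special trees. Auletta et al. [7] use $7L/5+o(L)$ colors in binary trees of depth $O(L^{1/3-\varepsilon})$. They keep the colors shared by opposite arcs randomly distributed, and our invariant is a deterministic relative of theirs. Binary caterpillars need at most $\lceil 8L/5\rceil$ colors [8]. For loads that are large compared with the logarithm of the network size, rounding fractional colorings [9], [10] gives approximation ratios of about $1.511$ for bounded degree and $1.336$ for binary trees.

### B. Summary of Results

We prove that, for even $L$,
$$\tfrac{14}{11}L\le w(L)\le \tfrac32L+o(L).$$
The upper bound holds for all $L$ and assumes nothing about the tree. As in [1], [4], we color the paths node by node. The difference is that we look ahead, through a family of cut inequalities that records where the paths will later separate. We keep these inequalities valid with an error that does not grow with the depth.

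### C. Organization

Section II fixes the model. Section III states the results and outlines the algorithm. Section IV gives the proofs, and Section V concludes.

## II. Network Model and Notation

Paths are simple and may be repeated. A coloring is *proper* if paths sharing an arc have different colors. We assume that $L=2m$ is even, increasing it by one if necessary.

For the upper bound we use a normal form, as in [4]: every arc has load exactly $L$, and every path runs between two leaves. To obtain it, first add one-arc paths until all loads equal $L$. Equally many paths now start and end at each node. Pair them up, and for each pair attach two new leaves $x,y$. Extend the ending path to $x$ and the starting path back to $y$. Then add $L$ paths from $x$ to $y$ and $L-1$ paths from $y$ to $x$.

Root the tree at a leaf. The *link* of a node is the edge to its parent. It carries $L$ *up paths* and $L$ *down paths*. A *double* on a link consists of an up path and a down path of the same color. If $D$ is a set of doubles, $D(A,B)$ counts those with up path in $A$ and down path in $B$.

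**Example 1.** Let $v$ have children $i$ and $j$. Suppose that a set $A$ of up paths of its link comes from $i$, and a set $B$ of down paths goes to $j$, with $|A|=|B|=a$. There is room for $L-a$ paths from $i$ to $j$, and each of them conflicts with all of $A\cup B$. To manage with $3m$ colors, we thus need at least $a-m$ doubles between $A$ and $B$. This obstruction underlies the lower bounds in [3], [4].

We use König's theorem: a bipartite multigraph of maximum degree $d$ has a proper edge coloring with $d$ colors.

Throughout, $\varepsilon>0$ is small and fixed, and $L$ is large in terms of $\varepsilon$. Constants in $O(\cdot)$ are absolute. Terms $o(L)$ may depend on $\varepsilon$ but not on the tree, and are absorbed into $O(\varepsilon L)$.

## III. Main Results

Section III-A defines the cut inequalities. Sections III-B and III-C state the two bounds, Section III-D discusses computation, and Section III-E describes the algorithm.

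### A. Lists and Cut Inequalities

Order the children of each node $v$ so that the last child is one whose link shares the most paths with the link of $v$. The link of any other child then shares at most $L$ paths with that of $v$. These choices order the leaves from left to right.

On each link, sort the up paths by source and the down paths by destination, breaking ties by a fixed order. This gives two *lists*. In each direction, the paths shared by $v$ and a child appear in the same order in both of their lists. They form an interval of the list of $v$, and a suffix if the child is last.

Let $\lambda$ be an even integer nearest to $L^{3/4}$, and put
$$\rho=L^{-1/3},\qquad \mu=L^{3/5},\qquad E=\lceil C\varepsilon L\rceil .$$
Here $C$ is a large absolute constant. No constant in $O(\cdot)$ depends on $C$.

A *weighting* $s$ gives each path of a link a weight in $\{0,\frac12,1\}$. It is *balanced* if every suffix $Z$ of either list satisfies $\big|s(Z)-|Z|/2\big|\le\rho|Z|$. In that case the weight of any interval is within $2\rho L$ of half its length.

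A *run* of a set $A$ is a maximal interval of the list contained in $A$. Let $\partial A$ be the number of runs. For a set $A$ of up paths and a set $B$ of down paths, define
$$\Phi(A,B)=s(A)+s(B)-D(A,B)-\lambda(\partial A+\partial B)-m, \tag{1}$$
and let $\operatorname{ex}(s,D)=\max_{A,B}\Phi(A,B)$.

A link is *good* if $\operatorname{ex}(s,D)\le E$ for some balanced $s$ and some set $D$ of doubles. For $s\equiv\frac12$, this is the requirement of Example 1 with an allowance for error.

Deleting a run of at most $\lambda$ paths from $A$ or $B$ does not decrease $\Phi$. Hence the maximum is attained with
$$\partial A+\partial B\le 2L/\lambda. \tag{2}$$
Consequently, if the total weights under $s$ and $s'$ differ by at most $\eta$ on every interval, then
$$|\operatorname{ex}(s,D)-\operatorname{ex}(s',D)|\le 2\eta L/\lambda. \tag{3}$$

### B. Upper Bound

**Theorem 1.** *For every $\varepsilon>0$ there is an $L_0$ such that every family of directed paths of load $L\ge L_0$ in a bidirected tree has a proper coloring with at most $(3/2+\varepsilon)L$ colors.*

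The proof is in Section IV-A. The threshold $L_0$ does not depend on the tree. It grows very quickly as $\varepsilon$ decreases, so we claim no improvement for small loads.

### C. Lower Bound

**Theorem 2.** *There is a tree with 26 nodes that has, for every even $L$, a family of directed paths of load $L$ requiring at least $14L/11$ colors.*

The proof is in Section IV-B.

### D. Computational Aspects

The proof of Theorem 1 uses bipartite edge colorings, maximum flows, and greedy choices. Maximizing $\Phi$ is a minimum cut problem. The only random step is a choice of signs, which the method of conditional expectations makes deterministic.

Using [4] when $L<L_0$, we obtain for each fixed $\varepsilon$ a deterministic polynomial-time algorithm with at most $(3/2+\varepsilon)L+L_0$ colors. Its asymptotic approximation ratio is at most $3/2+\varepsilon$.

### E. A Coloring Protocol

At a node $v$, the paths on its link are *old* and already colored. The other paths through $v$ are *new*. They are colored in three stages.

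1. The cut inequalities yield a flow, which groups the old paths into pairs of nearby paths.
2. We treat a pair as one object with two colors, and solve the resulting problem of load $m$ with $3m$ colors. This solution transfers to the actual paths with a loss of $O(\varepsilon L)$ on each link.
3. The error on the link of $v$ is divided among the children. At most one child receives more than half of it. We repair that child exactly, and the others have room to absorb the new loss.

## IV. Proofs

Section IV-A reduces Theorem 1 to three lemmas, one for each stage. They are proved in Sections IV-C to IV-E. Section IV-B proves Theorem 2.

### A. Proof of Theorem 1 (Upper Bound)

We use a palette of $3m+2E$ colors and keep every processed link good. On the link at the root, give the $r$th path of each list color $r$. With $s\equiv\frac12$ we have $\Phi\le0$, so this link is good.

Now consider an internal node $v$ whose link is properly colored and good.

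**Lemma 1.** *Each list of $v$ can be partitioned into $m$ pairs so that every prefix splits at most $\lambda+1$ pairs, and so that the following holds. There is a set $\Delta$ of colors used on the link that contains exactly one color of every pair, and $|\Delta|=m+n$ with $n\le E+o(L)$.*

Thus $n$ colors of $\Delta$ occur only on up paths, and $n$ occur only on down paths. Choose a set $\Sigma$ of $2m$ colors outside $\Delta$ that contains all other colors of the link. Colors outside $\Delta\cup\Sigma$ are called *fresh*.

**Lemma 2.** *The coloring extends properly to some of the new paths, using colors from $\Delta\cup\Sigma$, with the following properties. There are numbers $n_k\ge0$, one for each child $k$, with sum at most $n$, such that on the link of $k$:*

1. *only $O(\varepsilon L)$ paths are uncolored;*
2. *some set $D_k$ of doubles satisfies $\operatorname{ex}(\frac12,D_k)\le n_k+O(\varepsilon L)$;*
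3. *if $n_k>0$, all but $O(\varepsilon L)$ new paths are labeled as leaders or followers. Each list has equally many of the two kinds, and their numbers differ by at most $\mu$ in every prefix. Every new path in a double of $D_k$ is a leader.*

**Lemma 3.** *The link of any one child with $n_k>0$ can then be made good by coloring, recoloring, or uncoloring $O(\varepsilon L)$ new paths. The coloring stays proper and uses $O(\varepsilon L)$ fresh colors.*

Apply Lemma 3 to a child with largest $n_k$, unless all $n_k$ vanish. Every remaining child has $n_k\le n/2$ and loses only $O(\varepsilon L)$ doubles. Its link therefore satisfies
$$\operatorname{ex}(\tfrac12,D)\le E/2+O(\varepsilon L)\le E$$
when $C$ is large.

Each new path uses one arc into $v$ and one arc out of $v$. So the uncolored paths form a bipartite multigraph of maximum degree $O(\varepsilon L)$, and König's theorem colors them with $O(\varepsilon L)$ further fresh colors. At least $E-o(L)$ fresh colors are available, which is enough when $C$ is large.

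The links of all children are now properly colored and good. By induction, $3L/2+2\lceil C\varepsilon L\rceil$ colors suffice for the whole tree. Rescaling $\varepsilon$ proves the theorem. ∎

### B. Proof of Theorem 2 (Lower Bound)

The tree has a center with five neighbors $k\in\mathbb Z_5$. Node $k$ is also adjacent to a leaf $t_k$ and to a node $k'$. Node $k'$ is adjacent to two leaves $s_k$ and $t'_k$. For each $k$, take $m$ copies of each of the following paths:

- a *short* path from $k$ to $t_{k+1}$;
- a *long* path from $s_k$ to $t'_{k+2}$;
- a path from $k'$ to $t_k$;
- a path from $s_k$ to $t'_k$.

The load is $2m$. Consider a proper coloring with $W$ colors.

The paths from $k'$ to $t_k$ conflict with all short paths entering branch $k$ and all long paths leaving it. These two classes therefore use at most $W-m$ colors together, and share at least $3m-W$ colors. In the same way, the paths from $s_k$ to $t'_k$ force the long paths entering and leaving branch $k$ to share at least $3m-W$ colors.

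The short and long paths of one color form a digraph on $\mathbb Z_5$ with all in-degrees and out-degrees at most one. In this digraph, let

- $x$ be the number of short edges;
- $y$ be the number of vertices entered and left by long edges;
- $z$ be the number of vertices entered by a short edge and left by a long edge.

We claim that
$$x+2y+7z\le10. \tag{4}$$
If $z=0$, this holds because there are at most five edges and $y$ is at most the number of long edges.

Otherwise we may assume that $0\to1$ and $1\to3$ are present. All other edges are then among $2\to4$, $3\to4$, $3\to0$, and $4\to0$. The maximal possibilities are
$$\{2\to4,\ 3\to0\},\qquad\{2\to4,\ 4\to0\},\qquad\{3\to4,\ 4\to0\}.$$
They give $(x,y,z)=(1,1,1)$, $(2,0,1)$, and $(3,0,1)$. This proves (4).

Summing (4) over all colors yields $5m+45(3m-W)\le10W$. Hence $W\ge 28m/11=14L/11$. ∎

### C. Proof of Lemma 1

Let $s$ and $D$ witness that the link is good. Let $s'$ be one at the even positions of each list and zero at the odd positions. By (3), $\operatorname{ex}(s',D)\le E+o(L)$.

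Build a flow network with a vertex for each path of the link:

- a source has a unit arc to each up path in an even position;
- each down path in an even position has a unit arc to a sink;
- consecutive paths of a list are joined in both directions with capacity $\lambda/2$;
- each double in $D$ gives a unit arc from its up path to its down path.

Consider a cut. Let $A$ be the up paths on its source side and $B$ the down paths on its sink side. The cut separates at least $2\partial A-2$ pairs of consecutive up paths, and likewise for $B$. Its capacity is therefore at least
$$2m-s'(A)-s'(B)+D(A,B)+\lambda(\partial A+\partial B)-2\lambda\ \ge\ m-E-o(L).$$
By the max-flow min-cut theorem, there is an integral flow of at least this value.

Let $T_0$ be the set of up paths whose doubles carry flow. Keep only the up half of the network, and give every up path a unit arc to a new sink. This network has a flow of value $m$. Our flow restricts to one that saturates the sink arcs of $T_0$, and augmentation along simple paths keeps these arcs saturated. We thus obtain an integral flow of value $m$ into a set $T\supseteq T_0$ of $m$ up paths.

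All source arcs are now saturated, and the net flow between consecutive paths is at most $\lambda/2$. So in every prefix, the numbers of paths inside and outside $T$ differ by at most $\lambda+1$. Pair the $r$th path inside $T$ with the $r$th path outside $T$, and treat the down list symmetrically. Every prefix splits at most $\lambda+1$ pairs. Moreover, the doubles carrying flow match at least $m-E-o(L)$ up pairs with distinct down pairs.

Now form a multigraph whose vertices are the colors of the link and whose edges are the pairs. Its components are paths and even cycles, in which up pairs and down pairs alternate. Matched pairs lie in the same component. Hence at most $E+o(L)$ components have more up pairs than down pairs.

Let $\Delta$ contain every second vertex of each component, omitting both ends of any path of even length. Then $\Delta$ contains exactly one color of each pair. A color of $\Delta$ is absent from the down list only if it ends a component with a surplus up pair, and each such component has exactly one such color. ∎

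### D. Proof of Lemma 2

Let $H$ be the directed multigraph whose vertices are the children of $v$ and a vertex $0$ for its parent. Each path through $v$ is an edge, from the neighbor it comes from to the neighbor it goes to. Thus $H$ has no loops, all in-degrees and out-degrees are $L$, and the old paths are the edges at $0$. Two edges conflict when they have the same tail or the same head.

We need two auxiliary results. The first isolates a bounded part of $H$ around $0$. Its proof is an iterated pigeonhole argument of the kind used for the strong regularity lemma [11].

**Lemma 4.** *Let $\tau$ be a positive decreasing function. There are vertex sets $\{0\}=U_0\subseteq U_1\subseteq U_2\subseteq U_3=U$, with $|U|$ bounded in terms of $\varepsilon$ and $\tau$, and at most $3\varepsilon L$ exceptional edges, such that:*

1. *for $r=1,2$, every edge between $U_{r-1}$ and $U\setminus U_r$ is exceptional;*
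2. *each vertex outside $U$ is joined to $U_2$ by at most $\tau(|U|)L$ nonexceptional edges.*

*Proof.* Put $X_0=\{0\}$, $\kappa_0=1$, and $\kappa_{\ell+1}=\kappa_\ell(1+2/\tau(\kappa_\ell))$. Obtain $X_{\ell+1}$ from $X_\ell$ by adding all vertices joined to $X_\ell$ by more than $\tau(\kappa_\ell)L$ edges. Then $|X_\ell|\le\kappa_\ell$.

For an integer function $F$ with $F(\ell)>\ell$, let $F^*(\ell)$ be the result of applying $F$ to $\ell$ a total of $\lceil2\kappa_\ell/\varepsilon\rceil$ times. At most $2\kappa_\ell L$ edges touch $X_\ell$. So there is an iterate $\ell'\ge\ell$ with $F(\ell')\le F^*(\ell)$ such that at most $\varepsilon L$ edges join $X_\ell$ to $X_{F(\ell')}\setminus X_{\ell'}$.

Let $F_3(\ell)=\ell+1$, $F_2=F_3^*$, and $F_1=F_2^*$. Starting from $\ell_0=0$, obtain $\ell_r$ from $\ell_{r-1}$ in this way using $F_r$. Then
$$\ell_3+1\le F_2(\ell_2)\le F_1(\ell_1)\le F_1^*(0).$$
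Set $U_r=X_{\ell_r}$. For $r=1,2,3$, declare the edges between $U_{r-1}$ and $X_{\ell_3+1}\setminus U_r$ exceptional. There are at most $\varepsilon L$ of them for each $r$.

The first property is immediate. For the second, a vertex of $X_{\ell_3+1}\setminus U$ has no nonexceptional edge to $U_2$. A vertex outside $X_{\ell_3+1}$ has at most $\tau(\kappa_{\ell_3})L\le\tau(|U|)L$ edges to $U$. ∎

The second result solves an idealized problem in which every object has two colors.

Let $K$ be a finite set and let $0$ and $*$ be two more vertices. A *template* is a loopless digraph on $K\cup\{0,*\}$ in which every vertex other than $*$ has in-degree and out-degree one. Its edges $0\to j$ and $k\to0$ are its *down slot* at $j$ and its *up slot* at $k$. Its other edges are *new*.

An *instance* consists of $m$ *units*, each with a template, together with $m$ down pairs and $m$ up pairs. It must satisfy the following conditions.

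- Each pair has one color from a set $\Delta_0$ of size $m$ and one from a disjoint set $\Sigma$ of size $2m$.
- No color occurs twice among the down pairs or twice among the up pairs.
- Each pair has a location in $K\cup\{*\}$. At each location there are as many down pairs as down slots, and as many up pairs as up slots.

At $x\in K$, the *outgoing objects* are the up pairs at $x$ and the new edges leaving $x$ in all units. The *incoming objects* are the down pairs at $x$ and the new edges entering $x$. There are $m$ objects of each kind.

**Lemma 5.** *In every instance, each new edge can be given two colors from $\Delta_0\cup\Sigma$ so that the following hold.*

*(a) At each $x\in K$, the outgoing objects have pairwise disjoint color sets, and so do the incoming objects.*

*(b) At each $x\in K$, there is a perfect matching between incoming and outgoing objects in which matched objects share a color.*

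*(c) The colors are partitioned into triples, one for each unit. A unit uses only its own triple and that of at most one other unit, its lender. No unit lends to two units.*

*(d) Each unit has two base colors in its triple. All its new edges carry these two colors, except for at most five special edges. Each special edge has an end in $K$ that either is the location of an up pair, or is the head of an edge of some unit leaving such a location in $K$.*

*Proof.* **Normalization.** We first reduce to the following case.

(N) If both colors of a down pair occur on up pairs at the same location in $K$, then they occur on the same up pair.

Suppose that a down pair $\{\delta,\sigma\}$ violates (N), with up pairs $\{\delta,\sigma'\}$ and $\{\delta',\sigma\}$. Replace these up pairs by $\{\delta,\sigma\}$ and $\{\delta',\sigma'\}$. This increases the number of up pairs that have the same colors as a down pair. By induction on that number, the modified instance has a solution.

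Interchanging $\delta$ and $\sigma$ everywhere gives a second solution. In one of the two solutions, the modified pairs are matched in (b) through the colors $\delta,\delta'$ or through $\sigma,\sigma'$. That solution also solves the original instance.

**Assigning pairs to units.** Give each unit a down pair at its down slot. The colors $\delta\in\Delta_0$ and $\sigma\in\Sigma$ of this pair are the base colors of the unit. For any one unit, we use the following notation:

- $j$ and $k$ are the locations of its down slot and its up slot;
- $i$ is the location of the up pair carrying $\delta$;
- $q$ is the location of the up pair carrying $\sigma$, with $q=*$ if there is none.

Now give each unit an up pair at its up slot. First, every unit with $j=k=q\in K$ takes the pair carrying its $\sigma$. Next, every other unit with $i=k\in K$ takes the pair carrying its $\delta$, if that pair is still available. Call the pairs taken so far *closed*, and assign the rest arbitrarily. By (N) and this rule,
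$$i=k\in K\quad\Longrightarrow\quad\text{the up pair carrying }\delta\text{ is closed.} \tag{5}$$

Exactly $m$ colors of $\Sigma$ occur on no down pair. Each unit receives one of them as its third color $z$. If its up pair carries such a color, the unit receives that one. The other units receive the remaining colors, which occur on no pair.

Consider an up pair located in $K$ that is not closed. Call it *direct* if it carries the color $z$ of its unit and that unit has $j\ne k$. Otherwise call it *indirect*.

For each indirect pair, the unit that holds the pair is a *lender*. The unit whose $\delta$ lies on the pair is its *borrower*. By (5), a borrower has $i\in K\setminus\{k\}$, so it differs from its lender. One unit may be both a lender and a borrower.

**Coloring one unit.** We name the following edges of its template:

- $d$ is the down slot;
- $f$ leaves $i$, if $i\in K\setminus\{k\}$;
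- $\bar f$ leaves $q$, if $q\in K\setminus\{i,k\}$;
- $g$ enters $k$, if $k\in K$;
- in a borrower, $f^+$ leaves the head of $f$, if that head is in $K\setminus\{k\}$;
- in a lender, $h$ enters $p$, if $p\in K$, where $p$ is the head of the edge $f$ of its borrower.

Conditions on edges that do not exist are void. The borrower's edge $f$ runs from the lender's $k$ to $p$, so $p\ne k$ and $h\ne g$.

For every edge $e$ other than the up slot, we choose a set $S(e)\subseteq\{\delta,\sigma,z\}$. Put
$$S(d)=\{\delta,\sigma\},\qquad S(\bar f)=\{\delta,z\},\qquad
S(f)=\begin{cases}\{a\}&\text{in a borrower,}\\ \{\sigma,z\}&\text{otherwise.}\end{cases}$$
Here $a\in\{\sigma,z\}$, and $a=z$ if $q=i$. All other edges are *free* and get two colors. We impose three requirements.

(R1) In a borrower, the edge entering $i$ has $\delta$, and $f^+$ has $a$.

(R2) If the up pair of the unit is closed or direct, then $g$ shares a color with it.

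(R3) In a lender, some color $b\in S(g)\setminus S(h)$ occurs on no up pair at $k$.

On a free edge, these requirements prescribe at most one color because of its tail and at most one because of its head. So only the edges $d,f,\bar f$ and the exclusion at $h$ need checking.

If the edge entering $i$ is not free, it is $d$ or $\bar f$, and it has $\delta$. If $f^+$ is not free, it is $\bar f$. It then has $a$ provided that $a=z$.

Suppose that the unit is not a lender, and take $a=z$. We check (R2). A pair closed through $\sigma$ has $g=d$. For a pair closed through $\delta$, there is no edge $f$, and both $d$ and $\bar f$ have $\delta$. For a direct pair, $g\ne d$, and both $f$ and $\bar f$ have $z$.

Suppose instead that the unit is a lender. Use the first row of the following table that applies.

| Row | Condition | $a$ | $b$ | $S(h)$, if $h$ is free |
|---|---|---|---|---|
| 1 | $h=f$ | $z$ | $\delta$ | |
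| 2 | $g=d$ | $z$ | $\sigma$ | $\{\delta,z\}$ |
| 3 | $h=\bar f$ | $\sigma$ if $g=f$, else $z$ | $\sigma$ | |
| 4 | $h=f^+$ and $q=i$ | $z$ | $\sigma$ | $\{\delta,z\}$ |
| 5 | $h=f^+$ | $\sigma$ | $z$ | $\{\delta,\sigma\}$ |
| 6 | otherwise | $z$ | $z$ | $\{\delta,\sigma\}$ |

In every row $h$ omits $b$, and a free $h$ satisfies (R1). Whenever $a=\sigma$, we have $q\ne i$, and $f^+$ is free or absent. So (R1) holds.

Next suppose that $g$ is not free. It is $d$ or $\bar f$ in row 1, $d$ in row 2, $f$ in row 3, $\bar f$ in row 5, and $f$ or $\bar f$ in row 6. In each case it has $b$. In row 4, $g$ is always free.

It remains to see that $b$ occurs on no up pair at $k$.

- In row 1, this holds because $i\ne k$.
- In row 2, $j=k$ and the unit's pair is not closed, so $q\ne k$.
- In rows 3 and 4, $q\ne k$ by the definitions of $\bar f$ and $f$.
- In rows 5 and 6, $j\ne k$ and the unit's pair is indirect, so $z$ occurs on no pair.

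This proves (R3). Now give each new edge $e$ the colors $S(e)$. Give the edge $f$ of each borrower, in addition, the color $b$ of its lender.

**Verification.** Property (c) is clear. Property (d) holds because only $f,\bar f,g,f^+,h$ can be special.

For (a), consider the triple of one unit. The edges of that unit do not conflict with each other or with its down pair. No new edge of the unit leaves $k$, which is the only possible location of an up pair carrying $z$. The edge $f$ omits $\delta$, and $\bar f$ omits $\sigma$.

The remaining case is $q=i\in K\setminus\{k\}$. By (N), one up pair then carries both $\delta$ and $\sigma$. It belongs to another unit and has no color from that unit's triple, so it is indirect. Our unit is therefore a borrower, and $S(f)=\{z\}$.

The only use of the triple by another unit is the color $b$ on an edge from $k$ to $p$. By (R3), this creates no conflict. Hence (a) holds.

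For (b), match a closed or direct pair with the object $g$ of its unit, using (R2). Here a down slot stands for its pair. Match an indirect pair with the borrower's object entering its location, through the borrower's $\delta$. Match the lender's $g$ with the borrower's $f$, through $b$.

The remaining objects at a vertex come in twos, one incoming and one outgoing from the same unit. They are either $f$ and $f^+$, which share $a$, or they carry two-element subsets of one triple, which intersect. ∎

We now prove Lemma 2 in five steps.

**Step 1: building an instance.** Put $t(x)=(x+1)^x$ and $\tau(x)=(c\varepsilon^2/t(x))^2$, where $c>0$ is a small absolute constant. Apply Lemma 4. Write $t$ and $\tau$ for the values at $|U|$, and let $K=U\setminus\{0\}$. Both $t$ and $\lambda|U|$ are $o(L)$.

By König's theorem, $H$ decomposes into $L$ *permutations*, that is, subgraphs with all in-degrees and out-degrees one. Discard those that contain an exceptional edge.

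Each remaining permutation defines a template: keep its edges that touch $U$, and rename their ends outside $U$ as $*$. There are at most $t$ templates. For a template arising from $r$ permutations, create $\lfloor r/2\rfloor$ units.

Suppose that $k\in K$ has $\alpha$ old up paths. At most $\alpha/2$ units have their up slot at $k$. By Lemma 1, at least $\alpha/2-\lambda-1$ up pairs lie entirely on the link of $k$. The same holds for down paths. After deleting $o(L)$ units, we can therefore locate at each $k\in K$ as many pairs lying on its link as there are slots, in each direction.

Locate all other pairs at $*$. Raise the number of units to $m$ by adding $O(\varepsilon L)$ dummy units, in which every edge touches $*$.

Temporarily rename the $n$ colors of $\Delta$ that occur only on up paths as the $n$ that occur only on down paths. This turns $\Delta$ into a set $\Delta_0$ of size $m$. Let $n_k$ be the number of renamed up pairs located at $k\in K$, and put $n_k=0$ for the other children. The original names will not be given to new paths in this proof, so undoing the renaming preserves properness.

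Apply Lemma 5. By the first property in Lemma 4, all locations in $K$ lie in $U_1$, and every special edge has an end in $U_2$.

Call an old path *stray* if it is exceptional, or if it lies on the link of a child in $K$ while its pair is located at $*$. Each permutation contains two old paths, and the units that are not dummies account for all but $O(\varepsilon L)$ permutations. Hence there are $O(\varepsilon L)$ stray paths.

**Step 2: placing permutations.** We fill the units that are not dummies one at a time. Each receives two unused permutations with its template. We skip a unit if fewer than $\varepsilon L/t$ such permutations remain. In total, only $O(\varepsilon L)$ permutations remain unplaced.

An edge of a placed permutation is *special* if it corresponds to a special edge of the unit. The ends outside $U$ of these edges are the *spots* of the permutation.

Two distinct placed permutations are *related* if they are in the same unit, or if one of their units lends to the other. A vertex outside $U$ is *forbidden* for a permutation in either of two cases:

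- it is a spot of a related permutation;
- it is an end of a nonexceptional old edge whose color lies in the triple of the permutation's unit or of that unit's lender.

Each permutation has $O(1)$ spots, related permutations, and forbidden vertices. By the second property in Lemma 4, each vertex is forbidden for $O(\tau L)$ permutations.

Whenever a vertex $p$ becomes forbidden for a placed permutation, we *erase* the new edges of that permutation at $p$ and *charge* their other ends. There are $O(L)$ charges in total. A vertex is *crowded* once it has received $\varepsilon L$ charges, so there are $O(1/\varepsilon)$ crowded vertices. An edge is *thin* if fewer than $\sqrt\tau L$ edges of $H$ join its two ends.

When choosing the next permutation, reject a candidate in either of two cases:

- it has a thin edge between a crowded vertex and a vertex that is already forbidden for this position;
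- one of its spots is joined to a crowded vertex by an edge of an already placed related permutation.

The first rule rejects $O(\sqrt\tau L/\varepsilon)$ candidates, and the second rejects $O(\tau L/\varepsilon)$. For small $c$, their total is below $\varepsilon L/(2t)$. So an acceptable candidate always exists.

A crowded vertex is now charged again only through edges that are not thin. These edges lead to at most $2/\sqrt\tau$ vertices, each of which causes $O(\tau L)$ charges. Thus every vertex meets
$$O(\varepsilon L+\sqrt\tau L+\tau L)=O(\varepsilon L)$$
erased edges.

**Step 3: coloring.** In each filled unit, assign $\delta$ to the nonspecial new edges of the first permutation and $\sigma$ to those of the second. Divide the two colors of each special edge between its two copies. Leave erased edges and the new edges of unplaced permutations uncolored.

By Lemma 5(a), every conflict at a vertex of $K$ involves a stray path.

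Suppose that two new edges assigned the same color conflict at $p\notin U$. They lie in different permutations, which are related. Nonspecial edges of one color lie in a single permutation, so one of the two edges is special. Then $p$ is a spot of its permutation, and the other edge was erased. Conflicts at $p$ with nonexceptional old edges were also erased.

Finally, uncolor the $O(\varepsilon L)$ edges that conflict with stray paths. The coloring is now proper, and property 1 holds. All of this remains true if the two permutations of any unit exchange places before we color.

**Step 4: children outside $U$.** On the link of such a child, all but $r=O(\varepsilon L)$ paths carry one of the $L$ base colors. Indeed, only old, special, and uncolored paths can fail to do so. Let $D_k$ contain all doubles of the link. Then
$$D_k(A,B)\ \ge\ \max\{0,|A|+|B|-L-r\}\ \ge\ \tfrac12(|A|+|B|-L-r).$$
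Hence $\operatorname{ex}(\frac12,D_k)\le r/2$, which is property 2.

**Step 5: children in $K$.** At $k\in K$, every located pair and every new edge of a filled unit consists of two actual paths. Fix a shared color for each match in Lemma 5(b). In each such object, call the path assigned that color the *leader* and the other path the *follower*.

Exchanging the two permutations of a unit exchanges its new leaders with its new followers. Make these exchanges independently at random. In any prefix, the number of new leaders minus the number of new followers is then a sum of at most $m$ independent mean-zero terms in $[-1,1]$. There are at most $2|K|L$ prefixes. By Hoeffding's inequality, some choice makes all these sums at most $\mu$ in absolute value. Fix such a choice.

Let $D_k$ be the set of doubles between matched leaders. A match fails to give a double only if it involves an unfilled unit, an uncolored edge, or a renamed up path. Therefore
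$$|D_k|\ge m-n_k-O(\varepsilon L).$$
Only $O(\varepsilon L)$ paths of the link are unlabeled, so property 3 holds.

An interval splits at most $2(\lambda+1)$ old pairs. So the number $N(A)$ of leaders in a subset $A$ of either list satisfies
$$N(A)\ge |A|/2-(\lambda+1+\mu)\,\partial A-O(\varepsilon L).$$
Each list has at most $m$ leaders, and hence
$$D_k(A,B)\ge N(A)+N(B)-2m+|D_k|.$$
Substituting these three bounds into (1), with $s\equiv\frac12$, gives
$$\Phi(A,B)\le n_k+(1+\mu)(\partial A+\partial B)+O(\varepsilon L).$$
By (2), we may assume that the middle term is $o(L)$. This proves property 2 and completes the proof of Lemma 2. ∎

### E. Proof of Lemma 3

We work on the link of the given child $k$. We first set aside a few new paths so that the cut inequalities hold exactly. We then put these paths back one at a time.

**Initial weights.** If $k$ is the last child, old paths keep their weights from the good link of $v$. Otherwise they get weight $\frac12$. New leaders get weight one, and all other new paths get weight zero. Let $D$ consist of $D_k$ and all doubles between old paths.

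Call the unlabeled new paths *pending*. Giving them weight $\frac12$ could only increase $\Phi$. It would also put the weight of every interval within $2\rho L+\mu$ of half its length. By (3) and Lemma 2,
$$\operatorname{ex}(s,D)\le n_k+O(\varepsilon L)\le E+O(\varepsilon L). \tag{6}$$

Let $\Phi_0$ be the function (1) with all weights of new paths, and all doubles involving new paths, omitted. We claim that
$$\Phi_0(A,B)\le E\quad\text{for all }A,B. \tag{7}$$
If $k$ is last, restrict $A$ and $B$ to their old paths. The restricted sets have no more runs in the lists of $v$ than $A$ and $B$ have in the lists of $k$. So (7) follows because the link of $v$ is good. If $k$ is not last, it has at most $L$ old paths, and $\Phi_0\le0$.

**Setting paths aside.** In each list, call the $r$th new follower the *mate* of the $r$th new leader. Every prefix separates at most $\mu$ leaders from their mates.

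Partition the new leaders into *groups*. Two new leaders that form a double in $D$ are one group, and every other new leader is a group by itself. To *release* a group, set its weights to zero, remove its double (if any) from $D$, and declare its leaders and their mates pending.

First release every group that has a leader or mate among the last $\varepsilon L$ new paths of either list. This releases $O(\varepsilon L)$ groups.

We have $\Phi=\Phi_0+\sum_G c_G$, where the sum is over unreleased groups. Write $u$ for an up path and $d$ for a down path. Then $c_G$ is the indicator of the event in the following table.

| Group | Event |
|---|---|
| leader $u$ in no double | $u\in A$ |
| leader $u$ doubled with an old $d$ | $u\in A$ and $d\notin B$ |
| leader $d$ in no double | $d\in B$ |
| leader $d$ doubled with an old $u$ | $d\in B$ and $u\notin A$ |
| two leaders $u,d$ | $u\in A$ or $d\in B$ |

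In particular, releasing a group never increases $\Phi$.

We claim that if $\operatorname{ex}(s,D)>E$, then releasing at most two groups lowers it by at least $\frac12$.

Order the pairs $(A,B)$ by declaring $(A,B)\le(A',B')$ when $A\subseteq A'$ and $B\supseteq B'$. In the Boolean variables $[u\in A]$ and $[d\notin B]$, each of $\Phi_0$ and the $c_G$ is a polynomial of degree at most two with nonnegative quadratic coefficients. These functions are therefore supermodular. It follows, as in [12], that the maximizers of $\Phi$ form a sublattice $\mathcal M$ on which each of them is modular.

Let $Z_G$ be the set of points of $\mathcal M$ where $c_G=0$. Since $c_G$ is nonnegative and modular on $\mathcal M$, this set is a sublattice. By the table, it also contains every point of $\mathcal M$ lying between two of its points. So $Z_G$ is empty or an interval $[\alpha_G,\beta_G]$ of $\mathcal M$.

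Suppose that all these sets are nonempty and that every two intersect. Then $\alpha_G\le\beta_{G'}$ for all $G,G'$, so the join of all the $\alpha_G$ lies in every $Z_G$. At this maximizer $\Phi=\Phi_0\le E$ by (7), a contradiction.

Hence there are at most two groups such that every maximizer has $c_G=1$ for at least one of them. Release these groups. Since $\Phi$ takes values in $\frac12\mathbb Z$, the claim follows.

By (6), repeating this $O(\varepsilon L)$ times gives $\operatorname{ex}(s,D)\le E$. Only $O(\varepsilon L)$ paths are then pending.

**Balance.** We will raise the weight of every pending path to $\frac12$. We first check that the resulting weighting is balanced.

Consider a suffix of either list. Its old paths either form a suffix of a list of $v$ with the inherited weights, or all have weight $\frac12$. In both cases they contribute an error of at most $\rho$ times their number.

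If the suffix has at most $\varepsilon L$ new paths, they will all have weight $\frac12$. Otherwise its new paths contribute an error of at most $\mu/2\le\rho\varepsilon L$, which is at most $\rho$ times their number. So the final weighting is balanced.

Intermediate weights are at most the final ones, and $2\rho L\le\lambda$. Thus, throughout the next step, every subset $A$ of either list satisfies
$$s(A)\le |A|/2+\lambda\,\partial A. \tag{8}$$

**Putting paths back.** Take a pending up path $u$; down paths are symmetric. It belongs to no double of $D$. Call $(A,B)$ *tight* if $u\in A$ and $\Phi(A,B)=E$. If there is no tight pair, raising $s(u)$ to $\frac12$ preserves $\operatorname{ex}(s,D)\le E$.

Otherwise the tight pairs form a lattice. Let $(A,B)$ be its largest element, so that $B$ is contained in the second set of every tight pair. By (8),
$$|A|+|B|-L-2D(A,B)\ge2E.$$
At most $D(A,B)+L-|A|$ members of $B$ belong to doubles of $D$. Hence at least $2E$ members of $B$ belong to none. For large $C$, this exceeds the number of pending paths. Choose such a member $d$ that is not pending.

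We make $u$ and $d$ a double as follows.

- If $d$ is new, give both paths a fresh color not yet used at $v$.
- If $d$ is old, give $u$ the color of $d$, and uncolor the at most two new paths that now conflict with $u$.

In the second case no old path conflicts with $u$. The only old down path of that color is $d$, and an old up path of that color on the link of $k$ would already form a double of $D$ with $d$. No double of $D$ is destroyed either, since a double of that color would contain $d$.

Add $(u,d)$ to $D$. This lowers $\Phi$ by one at every tight pair. We can therefore raise $s(u)$ to $\frac12$ and still have $\operatorname{ex}(s,D)\le E$. The path $u$ is no longer pending.

After all pending paths have been treated, the link is good. Each of them required changes to at most three paths and at most one fresh color. ∎

## V. Conclusions

The worst-case number of wavelengths in a bidirected tree lies asymptotically between $14L/11$ and $3L/2$. Thus the factor $5/3$ is a limitation of deterministic greedy algorithms and not of the networks themselves, and the factor $5/4$ is not attainable.

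The exact constant remains open. So does the question of whether $3L/2+O(1)$ colors always suffice, since the error term obtained through Lemma 4 is only slightly sublinear.
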